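\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\Rey}{\mathcal{R}e}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\be}{\boldsymbol e}
\newcommand{\nd}{\nabla_{\!\delta}}
\newcommand{\pf}[1]{\noindent{\bf #1.}}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\it Step #1.}}
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\begin{document}

\title{Uniqueness and Dean's approximation for generalized Newtonian fluids in curved pipes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study steady, fully developed flows in a curved pipe for a fluid with shear-dependent viscosity of exponent $p$, driven by an axial pressure gradient of any size. For every $p>1$ we prove that there is a weak solution satisfying the energy inequality. It is unique and regular when the Dean number is small, however large the Reynolds number may be. The relative error of Dean's approximation is then exactly of the order of the curvature ratio. At arbitrary Dean numbers we prove convergence to Dean's equations and, if their solutions are regular and nondegenerate, that the full system has the same number of solutions.
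\end{abstract}

\section{Introduction}

Curved pipes occur in heat exchangers, in microfluidic devices and in the arterial tree, and the fluids they convey are often non-Newtonian. However slight the bend, the centrifugal force drives a circulation across the pipe, which can be seen in the experiments of Eustice \cite{eustice}. Dean \cite{dean} explained this secondary flow by a formal expansion for small curvature ratios $\delta$. His reduced equations involve $\delta$ and the Reynolds number $\Rey$ only through the \emph{Dean number} $\mathcal De=\sqrt\delta\,\Rey$. Computations find several steady solutions when $\mathcal De$ is large \cite{yang,daska,siggers}.

For Newtonian fluids the rigorous theory is due to Galdi and Robertson \cite{GR}. They obtained existence for all data, uniqueness for small Dean numbers, and an error of order $\delta$ for Dean's approximation. Arada \cite{arada} considered the viscosity $(1+|D\bu|^2)^{(p-2)/2}$ with $p\ge\frac32$. He proved existence for all data and uniqueness for small \emph{Reynolds} numbers. Again for small $\Rey$, he approximated the flow by a Dean-like system, with an error $\delta^{p'/2}$ in $H^1$ if $p\ge2$ and $\delta^{p-1}$ in $W^{1,p}$ if $p<2$. To our knowledge these are the best results available for this model. They leave out strongly shear-thinning fluids. Apart from existence and a priori bounds, they also leave out Dean's regime itself, where $\mathcal De$ is fixed and $\Rey\to\infty$ as $\delta\to0$. The small-data theory in bounded domains \cite{CG,arada12} does not reach this regime, since neither the axial flow nor $\Rey$ is small.

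Our aim is to treat the whole range $1<p<\infty$ in Dean's scaling. We prove existence for all data, and uniqueness and $W^{2,r}$ regularity under the condition $\delta\Rey^2\le\lambda_0$. We show that the relative error of Dean's approximation is then of order $\delta$, and no better. Finally, we justify Dean's equations without any restriction on the Dean number. For $p\ge\frac32$ these results concern all weak solutions. For $p<\frac32$ they concern those which satisfy the energy inequality.

Two difficulties have to be overcome. First, as observed in \cite{arada}, the stress is monotone only as a whole, whereas Dean's scaling weights the secondary and axial flows very differently. We compare an arbitrary solution with a strong one, which we construct near the axial flow. When one of the two shear rates is bounded, the defect of monotonicity in the secondary equation is controlled by the total dissipation of the difference. Second, for small $p$ neither the convective nor the centrifugal term can be tested with the solution. We show that the axial velocity of \emph{every} weak solution nevertheless lies in all $L^s$, $s<\infty$, and satisfies its own energy identity. For this we combine the commutator of DiPerna and Lions \cite{DL} with a cut-off built from a Riesz potential, and use Moser's iteration for nonuniformly elliptic equations as in Trudinger \cite{trudinger}. The compactness argument in the existence proof is the Lipschitz truncation method of \cite{FMS,DMS}, which is known to reach all $p>1$ for plane flows.

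Section 2 presents the equations and Section 3 collects notation and auxiliary results. The main theorems are stated and discussed in Section 4. Existence is proved in Section 5, uniqueness in Section 6, and the approximation results in Section 7.

\section{Governing equations}

We use the dimensionless model of \cite[Section 2]{arada}. The cross-section $\Sigma$ is a bounded domain of class $C^2$ contained in the unit disc. We fix $p>1$, the axial pressure gradient $G\in\mathbb R$ and a number $\bar\delta<1$. Let $0\le\delta\le\bar\delta$, $\Rey\ge0$ and $B=1+\delta x_2$. In toroidal coordinates the velocity is $\bu=(u,u_3)$, where $u=(u_1,u_2)$ is the secondary flow. With $\boldsymbol a_2=(0,1)$ and $Du=\frac12(\nabla u+\nabla u^\top)$, put
$$Eu=\big(Du,\tfrac\delta B u_2\big),\qquad \nd u_3=B\nabla\big(\tfrac{u_3}B\big)=\nabla u_3-\tfrac\delta Bu_3\boldsymbol a_2 .$$
The toroidal rate of strain is identified isometrically with the vector $D^\star\bu=(Eu,\frac1{\sqrt2}\nd u_3)$. The viscosity and the extra stress are
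$$\mu(A)=(1+|A|^2)^{\frac{p-2}2},\qquad \tau(A)=2\mu(A)A .$$
With $\mu=\mu(D^\star\bu)$, the equations read
\begin{equation}\label{P}
\left\{\begin{array}{l}
-\frac1B\nabla\cdot(2B\mu Du)+\frac{2\delta^2}{B^2}\mu u_2\boldsymbol a_2+\Rey\,u\cdot\nabla u+\nabla\pi=\frac{\delta\Rey}{B}u_3^2\boldsymbol a_2,\\[2mm]
-\frac1B\nabla\cdot(B^2\mu\nd u_3)+\Rey\,u\cdot\nabla(Bu_3)=G,\\[2mm]
\nabla\cdot(Bu)=0\ \text{ in }\Sigma,\qquad \bu=0\ \text{ on }\partial\Sigma .
\end{array}\right.
\end{equation}
Set $\lambda=\mathcal De^2=\delta\Rey^2$. If $\delta\Rey>0$, the substitution $u=\delta\Rey\,v$, $u_3=w$, $\pi=\delta\Rey\,P$ transforms (\ref{P}) into
$$(S_{\delta,\lambda})\qquad
\left\{\begin{array}{l}
-\frac1B\nabla\cdot(2B\mu Dv)+\frac{2\delta^2}{B^2}\mu v_2\boldsymbol a_2+\lambda\,v\cdot\nabla v+\nabla P=\frac1Bw^2\boldsymbol a_2,\\[2mm]
-\frac1B\nabla\cdot(B^2\mu\nd w)+\lambda\,v\cdot\nabla(Bw)=G,\\[2mm]
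\nabla\cdot(Bv)=0\ \text{ in }\Sigma,\qquad (v,w)=0\ \text{ on }\partial\Sigma,
\end{array}\right.$$
where now
\begin{equation}\label{A}
\mu=\mu(A),\qquad A=\big(\sqrt{\delta\lambda}\,Ev,\tfrac1{\sqrt2}\nd w\big).
\end{equation}
This system is meaningful for all $0\le\delta\le\bar\delta$ and $\lambda\ge0$. We call $(S_{0,\lambda})$ \emph{Dean's system}. There $B=1$, the viscosity depends on $\nabla w$ only, and $p=2$ gives the classical equations.

\section{Notation, assumptions and preliminary results}

Throughout, $q=\min(p,2)$, and we fix $r\in(2,\infty)$ and $\sigma>2$ such that $W^{1,q}_0(\Sigma)$ is compactly embedded in $L^\sigma(\Sigma)$. Unless otherwise stated, the positive constants $c$, $C$ depend only on $\Sigma$, $p$, $G$, $\bar\delta$, $r$, $\sigma$. In particular they do not depend on $\delta$, $\Rey$ or $\lambda$.

\subsection{Algebraic results}

We have $|A|^p\le C(1+\mu(A)|A|^2)$ and the classical inequality (see \cite{MNRR})
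\begin{equation}\label{mono}
(\tau(A)-\tau(\bar A))\cdot(A-\bar A)\ge c\,(1+|A|+|\bar A|)^{p-2}|A-\bar A|^2 .
\end{equation}

\begin{lemma} If $|\bar A|\le M$, then for every $A$, with constants depending on $p$ and $M$,
\begin{align}
(\tau(A)-\tau(\bar A))\cdot(A-\bar A)&\ge c\,\mu(A)|A-\bar A|^2,\label{alg1}\\
|\mu(A)-\mu(\bar A)|&\le C\mu(A)|A-\bar A|,\label{alg2}\\
|\mu(A)-\mu(\bar A)-\mu'(\bar A)\cdot(A-\bar A)|&\le C\mu(A)|A-\bar A|^2.\label{alg3}
\end{align}
\end{lemma}
\pf{Proof} Inequality (\ref{alg1}) follows from (\ref{mono}). For $|A|\le2M+1$ the other two follow from Taylor's formula. For $|A|>2M+1$ their left-hand sides are at most $\mu(A)+C$ and $\mu(A)+C|A-\bar A|$. In this case $|A-\bar A|\ge1$ and, since $p>1$, $\mu(A)|A-\bar A|\ge\frac12\mu(A)|A|\ge c$.\qed

\subsection{Functional setting}

Integrals and function spaces are over $\Sigma$. The norms of $L^s$ and $W^{k,s}$ are $\|\cdot\|_s$ and $\|\cdot\|_{k,s}$, and $L^s_0$ consists of the functions with mean zero. Let $\boldsymbol V_B^s$ be the space of $\bphi=(\varphi,\varphi_3)\in W^{1,s}_0$ with $\nabla\cdot(B\varphi)=0$. Its smooth compactly supported elements form a dense subspace $\mathcal V_B$, as one sees by multiplying by $B$. The Korn and Poincar\'e inequalities, the latter applied to $w/B$, give
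\begin{equation}\label{korn}
\|v\|_{1,s}\le C_s\|Ev\|_s,\qquad \|w\|_{1,s}\le C_s\|\nd w\|_s\qquad(v,w\in W^{1,s}_0,\ 1<s<\infty).
\end{equation}
For $A\in L^p$ and measurable $f$,
\begin{equation}\label{holder}
\|f\|_q^2\le C(1+\|A\|_p)^{2-q}\int\mu(A)|f|^2 .
\end{equation}
Indeed $\mu\ge1$ if $p\ge2$. If $p<2$, apply H\"older's inequality to $|f|^p=(\mu|f|^2)^{p/2}\mu^{-p/2}$.

We shall use the following known results, where $\mathcal W=W^{2,r}\cap W_0^{1,r}$.
\begin{itemize}
\item[(a)] There is a linear operator $\mathcal B$, bounded from $L^s_0$ to $(W^{1,s}_0)^2$ for all $1<s<\infty$, with $\nabla\cdot\mathcal Bf=f$ \cite[Chapter III]{galdi}.
\item[(b)] The map $(U,\Pi)\mapsto(-\Delta U+\nabla\Pi,\nabla\cdot U)$ sends $\mathcal W^2\times W^{1,r}$ onto $(L^r)^2\times(W^{1,r}\cap L^r_0)$, and its kernel is $\{0\}\times\mathbb R$ \cite{AG}.
\item[(c)] If the matrix $\mathsf A$ is continuous and positive definite on $\overline\Sigma$, then $z\mapsto\mathsf A:\nabla^2z$ is an isomorphism from $\mathcal W$ to $L^r$ \cite[Theorem 9.15]{GT}.
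\item[(d)] Let $a(x,\xi)$ be smooth, with $\partial_\xi a$ symmetric and comparable to $(1+|\xi|)^{p-2}I$, and $|a|+|\partial_xa|\le C(1+|\xi|)^{p-1}$. Then every bounded $W^{1,p}_0$ solution of $\nabla\cdot a(x,\nabla\omega)=f\in L^\infty$ belongs to $C^{1,\alpha}(\overline\Sigma)$ for some $\alpha>0$ \cite[Theorem 1]{lieberman}.
\item[(e)] Let $\be^n\rightharpoonup0$ in $W^{1,p}_0$. There are $\be^{n,j}\in W^{1,\infty}_0$ and $\epsilon_j\to0$ such that, for each $j$, $\be^{n,j}\to0$ uniformly and weakly-$*$ in $W^{1,\infty}$ as $n\to\infty$, and the sets $O_{n,j}=\{\be^{n,j}\ne\be^n\}$ satisfy
$$\limsup_{n\to\infty}\big(|O_{n,j}|+\|1_{O_{n,j}}\nabla\be^{n,j}\|_p\big)\le\epsilon_j .$$
See \cite[Theorem 2.5]{DMS}; the number of components plays no role there.
\end{itemize}

\section{Weak formulation and statement of the main results}

The convective and centrifugal terms are gathered in
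$$N(\bu,\bphi)=\int\big(B\,u\otimes u:\nabla\varphi+\delta u_3^2\varphi_2+Bu_3\,u\cdot\nd\varphi_3\big).$$

\begin{definition} A field $\bu\in\boldsymbol V_B^p$ is a weak solution of $(\ref{P})$ if
\begin{equation}\label{weak}
\int B\tau(D^\star\bu)\cdot D^\star\bphi-\Rey\,N(\bu,\bphi)=\int G\varphi_3\qquad\text{for all }\bphi\in\mathcal V_B .
\end{equation}
It is an energy solution if, in addition,
\begin{equation}\label{energy}
\int B\tau(D^\star\bu)\cdot D^\star\bu\le\int Gu_3 .
\end{equation}
\end{definition}
If $p\ge\frac32$, then $|\bu|^2\in L^{p'}$, so one may take $\bphi=\bu$, and $N(\bu,\bu)=0$. In this range the definition agrees with that of \cite{arada}, and \emph{every weak solution is an energy solution}.

\begin{definition} Let $v\in W^{1,q}_0$ and $w\in W^{1,p}_0$, with $\nabla\cdot(Bv)=0$ and $\mu|Ev|^2\in L^1$, where $\mu$ is given by $(\ref{A})$. The pair $(v,w)$ is an energy solution of $(S_{\delta,\lambda})$ if, for all $(\varphi,\chi)\in\mathcal V_B$,
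\begin{gather}
\int B(2\mu Ev\cdot E\varphi-\lambda\,v\otimes v:\nabla\varphi)=\int w^2\varphi_2,\label{S1}\\
\int B(\mu\nd w-\lambda wv)\cdot\nd\chi=\int G\chi,\label{S2}
\end{gather}
and
\begin{equation}\label{E1}
\int2B\mu|Ev|^2\le\int w^2v_2 .
\end{equation}
It is strong if $v,w\in W^{2,r}$.
\end{definition}
These conditions imply $A\in L^p$. We show in Section 5 that (\ref{S2}) makes the right-hand side of (\ref{E1}) finite, and that the two notions of energy solution correspond to each other when $\delta\Rey>0$. By density, (\ref{S1}) and (\ref{S2}) hold for Lipschitz test functions in $\boldsymbol V^2_B$.

We begin with existence.

\begin{theorem}\label{T1} Let $1<p<\infty$. For all $\delta\le\bar\delta$ and $\Rey\ge0$, problem $(\ref{P})$ has an energy solution. Every energy solution satisfies
$$\|\bu\|_{1,p}\le C,\qquad \|u\|_{1,q}\le C\delta\Rey,\qquad \|u_3\|_s\le C_s\quad\text{for all }s<\infty .$$
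\end{theorem}

The next theorem is our main result.

\begin{theorem}\label{T2} Let $1<p<\infty$. There is $\lambda_0>0$, depending only on $\Sigma$, $p$, $G$, $\bar\delta$ and $r$, with the following properties.
\begin{itemize}
\item[(i)] For $(\delta,\lambda)\in K=[0,\bar\delta]\times[0,\lambda_0]$, system $(S_{\delta,\lambda})$ has exactly one energy solution $(v_{\delta,\lambda},w_{\delta,\lambda})$. It is strong, and depends real-analytically on $(\delta,\lambda)\in K$ with values in $W^{2,r}$.
\item[(ii)] If $\lambda=\delta\Rey^2\le\lambda_0$, then $(\ref{P})$ has exactly one energy solution, namely $\bu=(\delta\Rey\,v_{\delta,\lambda},w_{\delta,\lambda})$. If $p\ge\frac32$, it is the only weak solution.
\end{itemize}
\end{theorem}
The uniqueness statements of \cite[Theorems 4.2 and 4.3]{arada} require $p\ge\frac32$ and a bound on $\Rey$ that stays finite as $\delta\to0$. Here the admissible Reynolds numbers grow like $\delta^{-1/2}$, as in the Newtonian case. Unlike the thresholds in \cite{arada}, however, $\lambda_0$ is not explicit.

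We now compare $\bu$ with Dean's approximation $\bu^D=(u^D,u_3^D)=(\delta\Rey\,v_{0,\lambda},w_{0,\lambda})$.

\begin{theorem}\label{T3} Let $1<p<\infty$, $G\ne0$ and $\lambda=\delta\Rey^2\le\lambda_0$. Then
$$\|u_3-u_3^D\|_{2,r}\le C\delta,\qquad \|u\|_{2,r}\le C\delta\Rey,\qquad\|u-u^D\|_{2,r}\le C\delta^2\Rey,$$
and conversely
$$\|u\|_1\ge c\,\delta\Rey,\qquad\|D(u-u^D)\|_1\ge c\,\delta^2\Rey .$$
\end{theorem}
Thus the relative error on the secondary flow is exactly of order $\delta$, in every norm between those of $W^{1,1}$ and $W^{2,r}$. This recovers for all $p$ the Newtonian rate of \cite{GR}, whose loss is discussed at the end of \cite[Section 4]{arada}. Remark \ref{rem} transfers the upper bounds to the Dean-like system of \cite{arada}.

Finally we drop the smallness of the Dean number. A strong solution $(v_*,w_*)$ of $(S_{0,\lambda_*})$, with viscosity $\mu_*$, is \emph{nondegenerate} if the linearized problem
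\begin{equation}\label{lin}
\left\{\begin{array}{l}
-\nabla\cdot(2\mu_*DZ+2\dot\mu Dv_*)+\lambda_*(Z\cdot\nabla v_*+v_*\cdot\nabla Z)+\nabla Q=2w_*z\,\boldsymbol a_2,\qquad\nabla\cdot Z=0,\\[1mm]
-\nabla\cdot(\mu_*\nabla z+\dot\mu\nabla w_*)+\lambda_*(Z\cdot\nabla w_*+v_*\cdot\nabla z)=0
\end{array}\right.
\end{equation}
has no weak solution $(Z,z)\ne0$ in $H^1_0$. Here $\dot\mu=\frac{p-2}2(1+\frac12|\nabla w_*|^2)^{\frac{p-4}2}\nabla w_*\cdot\nabla z$.

\begin{theorem}\label{T4} Let $1<p<\infty$ and let $\lambda_*\ge0$ be arbitrary.
\begin{itemize}
\item[(i)] Let $(v_n,w_n)$ be energy solutions of $(S_{\delta_n,\lambda_n})$, with $(\delta_n,\lambda_n)\to(0,\lambda_*)$. Along a subsequence, $v_n\rightharpoonup v$ in $W^{1,q}$ and $w_n\to w$ in $W^{1,p}$, where $(v,w)$ is an energy solution of $(S_{0,\lambda_*})$.
\item[(ii)] Let $(v_*,w_*)$ be a nondegenerate strong solution of $(S_{0,\lambda_*})$ and let $\mathcal U$ be a sufficiently small $L^2$ ball around it. For $(\delta,\lambda)$ close to $(0,\lambda_*)$, system $(S_{\delta,\lambda})$ has exactly one energy solution in $\mathcal U$. It is strong, and its $W^{2,r}$ distance to $(v_*,w_*)$ is $O(\delta+|\lambda-\lambda_*|)$.
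\item[(iii)] If $(S_{0,\lambda_*})$ has exactly $k$ energy solutions, all strong and nondegenerate, then $(S_{\delta,\lambda})$ has exactly $k$ energy solutions for $(\delta,\lambda)$ close to $(0,\lambda_*)$.
\end{itemize}
\end{theorem}

\begin{remark}\rm Two questions are left open. For $p<\frac32$ we do not know whether every weak solution satisfies (\ref{energy}). Also, we do not prove that uniqueness actually fails for large Dean numbers. By Theorem \ref{T4}(ii), two nondegenerate strong solutions of Dean's system, as suggested for $p=2$ by the computations quoted above, would show that the order $\delta^{-1/2}$ in Theorem \ref{T2} is optimal.
\end{remark}

\section{Existence of energy solutions}

\subsection{On the axial equation}

Fix $\vartheta\in C_c^\infty(-2,2)$ with $0\le\vartheta\le1$ and $\vartheta=1$ on $[-1,1]$. The point of the next lemma is that $b\cdot\nabla\rho$ need not be integrable when $p<\frac43$.

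\begin{lemma}\label{chain} Let $\rho\in W^{1,p}_0$, $b\in(W^{1,q}_0)^2$, $g\in(L^{p'})^2$ and $f\in L^1$ satisfy $\nabla\cdot b=0$ and $\nabla\cdot(\rho b-g)=f$ in $\mathcal D'(\Sigma)$. Then
\begin{equation}\label{ren}
\int g\cdot\nabla\beta(\rho)=\int f\beta(\rho)
\end{equation}
for every $\beta\in C^1(\mathbb R)$ with $\beta$, $\beta'$ bounded and $\beta(0)=0$. If $f\rho\in L^1$, then also $\int g\cdot\nabla\rho=\int f\rho$.
\end{lemma}
\pf{Proof} Replacing $\beta(t)$ by $\beta(t)\vartheta(t/k)$ and using dominated convergence, we may assume that $\beta$ has compact support. The last assertion follows in the same way from $\beta(t)=t\vartheta(t/k)$. If $p\ge2$, then $\rho b\in L^{p'}$, so $\beta(\rho)$ is an admissible test function and $\int\rho b\cdot\nabla\beta(\rho)=0$. Assume therefore that $p<2$. Extend all functions by zero, and note that $\Theta(t)=\int_0^t\beta$ is bounded.

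\step1 \emph{The commutator.} Let $h=|x|^{-1}*(|\nabla b|+|\nabla\rho|)$. Then $h\in W^{1,p}(\Sigma)$ by the Calder\'on--Zygmund theorem, and $|b|\le Ch$ almost everywhere. Denote by a subscript $\varepsilon$ the convolution with a standard mollifier $k_\varepsilon$. Let $\mathbb D$ be the disc of centre $x$ and radius $\varepsilon$, and $\rho_{\mathbb D}$ the mean of $\rho$ on it. Since $\nabla\cdot b=0$,
$$R_\varepsilon(x):=b\cdot\nabla\rho_\varepsilon-\nabla\cdot(\rho b)_\varepsilon=\int_{\mathbb D}(\rho(y)-\rho_{\mathbb D})\,(b(x)-b(y))\cdot\nabla k_\varepsilon(x-y)\,dy .$$
Let $\mathcal M$ be the maximal operator. In the plane, the Sobolev--Poincar\'e inequality gives $\|\rho-\rho_{\mathbb D}\|_{L^2(\mathbb D)}\le C\int_{\mathbb D}|\nabla\rho|$. The same inequality for $b$, together with $|b(x)-b_{\mathbb D}|\le C\varepsilon\mathcal M(\nabla b)(x)$, gives $\|b-b(x)\|_{L^2(\mathbb D)}\le C\varepsilon^2\mathcal M(\nabla b)(x)$. Hence, almost everywhere,
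$$|R_\varepsilon|\le C\mathcal M(\nabla b)\,\frac1\varepsilon\int_{\mathbb D}|\nabla\rho|\le C\mathcal M(\nabla b)\min\{h,\varepsilon\mathcal M(\nabla\rho)\}.$$
Put $\eta_k=\vartheta(h/k)$. Since $\mathcal M(\nabla b)\in L^p$, dominated convergence shows that $\eta_kR_\varepsilon\to0$ in $L^1$ as $\varepsilon\to0$. Moreover,
$$|b\cdot\nabla\eta_k|\le C|\nabla h|1_{\{h\ge k\}}\qquad\text{and}\qquad|\nabla\eta_k|\le C|\nabla h|/k,$$
and both tend to zero in $L^p$ as $k\to\infty$.

\step2 \emph{Passage to the limit.} Let $\zeta\in C_c^\infty(\Sigma)$. For small $\varepsilon$ we have $b\cdot\nabla\rho_\varepsilon-\nabla\cdot g_\varepsilon=f_\varepsilon+R_\varepsilon$ on the support of $\zeta$. Multiplying by $\zeta\eta_k\beta(\rho_\varepsilon)$ and integrating by parts, we get
$$-\int\Theta(\rho_\varepsilon)\,b\cdot\nabla(\zeta\eta_k)+\int g_\varepsilon\cdot\nabla\big(\zeta\eta_k\beta(\rho_\varepsilon)\big)=\int(f_\varepsilon+R_\varepsilon)\,\zeta\eta_k\beta(\rho_\varepsilon).$$
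Let $\varepsilon\to0$ and then $k\to\infty$. By Step 1,
$$-\int\Theta(\rho)\,b\cdot\nabla\zeta+\int g\cdot\nabla(\zeta\beta(\rho))=\int f\zeta\beta(\rho).$$
Let $d$ be the distance to $\partial\Sigma$. Choose $0\le\zeta\le1$ equal to one on $\{d>1/j\}$, with $|\nabla\zeta|\le Cj$. The terms containing $\nabla\zeta$ are at most $C\int_{\{d\le1/j\}}(|b|+|g||\rho|)/d$. This tends to zero as $j\to\infty$ by Hardy's inequality, and (\ref{ren}) follows.\qed

\begin{lemma}\label{axial} Let $w\in W^{1,p}_0$ and $A\in L^p$ with $|\nd w|\le\sqrt2|A|$, and put $\mu=\mu(A)$. Let $a\in(W^{1,q}_0)^2$ with $\nabla\cdot(Ba)=0$, and assume that
$$\int B(\mu\nd w-wa)\cdot\nd\chi=\int G\chi\qquad\text{for all }\chi\in C_c^\infty(\Sigma).$$
Then $w\in L^s$ for all $s<\infty$, with a bound depending on $s$ and $\|A\|_p$ but not on $a$, and
\begin{equation}\label{axid}
\int B\mu|\nd w|^2+\delta\int w^2a_2=\int Gw .
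\end{equation}
\end{lemma}
\pf{Proof} For $p\ge2$ the bound is Sobolev's inequality. Let $p<2$ and $p^*=\frac{2p}{2-p}>2$. Taking $\chi=B\phi$, we see that Lemma \ref{chain} applies with
$$\rho=Bw,\qquad b=Ba,\qquad g=B^2\mu\nd w=\mu(B\nabla\rho-2\delta\rho\,\boldsymbol a_2),\qquad f=GB .$$
For $s\ge2$ let $\gamma_k(t)=\int_0^t|y|^{s/2-1}\vartheta(y/k)\,dy$ and $\beta(t)=\int_0^t\gamma_k'(y)^2dy$. Then (\ref{ren}) reads
$$\int B\mu\beta'(\rho)|\nabla\rho|^2=2\delta\int\mu\beta'(\rho)\rho\,\partial_2\rho+\int GB\beta(\rho).$$
Young's inequality and $\mu\le1$ give $\int\mu|\nabla\gamma_k(\rho)|^2\le C(1+\|\rho\|_s^s)$. By (\ref{holder}), Sobolev's inequality and Fatou's lemma,
$$\|\rho\|_{sp^*/2}^s\le C(s,\|A\|_p)\,(1+\|\rho\|_s^s).$$
Iterating from $s=2$ proves the bound.

For any $p$, Lemma \ref{chain} also applies with $\rho=w$, $b=Ba$, $g=B\mu\nd w$ and $f=G+\delta\mu(\nd w)_2-\delta wa_2$. By the first part $fw\in L^1$. The identity $\int g\cdot\nabla w=\int fw$ is (\ref{axid}).\qed

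Apply this lemma with $a=\Rey\,u$ to a weak solution of (\ref{P}). It shows that (\ref{energy}) is equivalent to
\begin{equation}\label{E1u}
\int2B\mu|Eu|^2\le\delta\Rey\int u_3^2u_2 .
\end{equation}
If $\delta\Rey>0$, this is (\ref{E1}), so the two notions of energy solution correspond. If $\delta\Rey=0$, it says that $u=0$.

\subsection{A priori estimates and existence}

\begin{proposition}\label{apriori} Every energy solution of $(S_{\delta,\lambda})$ satisfies
\begin{gather}
\int B\mu|\nd w|^2+\delta\lambda\int w^2v_2=\int Gw,\qquad \int B\tau(A)\cdot A\le\int Gw,\label{E2}\\
\|A\|_p+\|w\|_{1,p}+\|v\|_{1,q}+\int\mu|Ev|^2\le C,\qquad\|w\|_s\le C_s\quad(s<\infty).\label{bounds}
\end{gather}
\end{proposition}
\pf{Proof} The identity is (\ref{axid}) with $a=\lambda v$. Adding $\delta\lambda$ times (\ref{E1}) gives the inequality in (\ref{E2}). Hence $\|A\|_p^p\le C(1+\|A\|_p)$, which bounds $\|A\|_p$ and $\|w\|_{1,p}$. Lemma \ref{axial} then bounds $\|w\|_s$. Finally, by (\ref{korn}), (\ref{holder}) and (\ref{E1}),
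$$c\|v\|_{1,q}^2\le\int\mu|Ev|^2\le C\|w\|_4^2\|v\|_2\le C\|v\|_{1,q},$$
which gives the remaining bounds.\qed

\pf{Proof of Theorem \ref{T1}} If $\delta\Rey>0$, the estimates are (\ref{bounds}). If $\delta\Rey=0$, then $u=0$, and $u_3$ is bounded in the same way by (\ref{energy}) and Lemma \ref{axial}. Existence for $p\ge2$ is \cite[Theorem 4.2]{arada}, so let $p<2$.

\step1 \emph{Approximation.} For $n\ge1$ there is $\bu^n\in\boldsymbol V^2_B$ such that, with $A_n=D^\star\bu^n$,
\begin{equation}\label{approx}
\int B\big(\tau(A_n)+\tfrac1nA_n\big)\cdot D^\star\bphi-\Rey\,N(\bu^n,\bphi)=\int G\varphi_3\qquad\text{for all }\bphi\in\boldsymbol V_B^2 .
\end{equation}
Indeed, the operator is the sum of a bounded continuous monotone operator and a completely continuous one, and it is coercive because $N(\bu,\bu)=0$. It is therefore onto \cite[Chapter 2]{lions}. Taking $\bphi=\bu^n$ shows that $\bu^n$ satisfies (\ref{energy}) and that $\|A_n\|_p+\frac1n\|A_n\|_2^2\le C$. Along a subsequence, $\bu^n\to\bu$ weakly in $\boldsymbol V^p_B$ and strongly in $L^\sigma$. Put $A=D^\star\bu$ and $s=\max(2,(\sigma/2)')$. Then $\frac1nA_n\to0$ in $L^2$, and $N(\bu^n,\cdot)\to N(\bu,\cdot)$ in the dual of $W^{1,s}_0$.

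\step2 \emph{Identification of the limit.} Apply (e) to $\be^n=B(\bu^n-\bu)$, and let $e^{n,j}$ denote the first two components of $\be^{n,j}$. Since $\nabla\cdot e^{n,j}=0$ almost everywhere outside $O_{n,j}$, the field $\psi^{n,j}=\mathcal B(\nabla\cdot e^{n,j})$ satisfies $\limsup_n\|\psi^{n,j}\|_{1,p}\le C\epsilon_j$. The fields $\bphi^{n,j}=B^{-1}(\be^{n,j}-(\psi^{n,j},0))$ tend weakly to zero in $\boldsymbol V_B^s$ as $n\to\infty$. Using them in (\ref{approx}), we find
$$\lim_{n\to\infty}\int B(\tau(A_n)-\tau(A))\cdot D^\star\bphi^{n,j}=0 .$$
Outside $O_{n,j}$ we have $D^\star(\be^{n,j}/B)=A_n-A$, and $\tau(A_n)$ is bounded in $L^{p'}$. Thus $I_n=(\tau(A_n)-\tau(A))\cdot(A_n-A)\ge0$ satisfies $\limsup_n\int_{\Sigma\setminus O_{n,j}}I_n\le C\epsilon_j$. As $I_n$ is bounded in $L^1$, the Cauchy--Schwarz inequality on $O_{n,j}$ and on its complement gives $\limsup_n\int I_n^{1/2}\le C\epsilon_j^{1/2}$ for every $j$. By (\ref{mono}), a subsequence of $A_n$ converges to $A$ almost everywhere. Hence $\tau(A_n)\rightharpoonup\tau(A)$ in $L^{p'}$, which gives (\ref{weak}). Fatou's lemma gives (\ref{energy}).\qed

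\section{Uniqueness for small Dean numbers}

\subsection{Strong solutions}

Move all terms of the three equations in $(S_{\delta,\lambda})$ to the left. This defines a map $\mathcal F(\delta,\lambda;v,P,w)$ which, for fixed $(\delta,\lambda)$, acts as
$$\mathcal W^2\times(W^{1,r}\cap L^r_0)\times\mathcal W\longrightarrow(L^r)^2\times L^r\times(W^{1,r}\cap L^r_0).$$
Its zeros are the strong solutions together with their pressures. Since $W^{1,r}$ is a Banach algebra embedded in $C(\overline\Sigma)$, and
$$\mu=\big(1+\delta\lambda|Ev|^2+\tfrac12|\nd w|^2\big)^{\frac{p-2}2},$$
the map $\mathcal F$ is real-analytic near every point with $0\le\delta\le\bar\delta$ and $\lambda\ge0$. Let $\mathcal L$ be its derivative with respect to $(v,P,w)$.

\begin{lemma}\label{fred} At a point with $\delta\lambda=0$, the operator $\mathcal L$ is Fredholm of index zero. For every $\delta\le\bar\delta$, system $(S_{\delta,0})$ has a strong solution at which $\mathcal L$ is an isomorphism.
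\end{lemma}
\pf{Proof}
\step1 If $\delta\lambda=0$, then $\mu\in W^{1,r}$ does not depend on $v$. Let $(Z,Q,z)$ be the increments of $(v,P,w)$. Terms with coefficients in $L^r$ and at most one derivative on $Z$ or $z$ are compact, because $\mathcal W$ is compactly embedded in $C^1(\overline\Sigma)$. Up to such terms $\mathcal L$ is triangular, with diagonal blocks
$$z\mapsto-B\mathsf A:\nabla^2z,\qquad (Z,Q)\mapsto\big(-\mu(\Delta Z+\nabla\nabla\cdot Z)+\nabla Q,\ \nabla\cdot(BZ)\big).$$
Here $\mathsf A$ is the derivative of $\xi\mapsto(1+\frac12|\xi|^2)^{(p-2)/2}\xi$ at $\xi=\nd w$. It is continuous and positive definite, so the first block is an isomorphism by (c).

In the second block put $U=BZ$ and $\Pi=BQ/\mu-\nabla\cdot U$, and multiply the first component by $B/\mu$. The result is a compact perturbation of the operator in (b). It therefore has index one when $Q$ ranges over $W^{1,r}$, and index zero when $Q$ has mean zero.

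\step2 For $\lambda=0$, the equation for $\omega=w/B$ is
\begin{equation}\label{scalar}
-\nabla\cdot\Big(B^3\big(1+\tfrac12B^2|\nabla\omega|^2\big)^{\frac{p-2}2}\nabla\omega\Big)=GB .
\end{equation}
By strict monotonicity it has exactly one solution in $W^{1,p}_0$. This solution is bounded by Stampacchia's truncation argument, and lies in $C^{1,\alpha}(\overline\Sigma)$ by (d). Difference quotients give $\omega\in W^{2,2}_{\rm loc}$. Thus $\omega$ solves a linear equation in nondivergence form with continuous coefficients and bounded right-hand side. By (c) and uniqueness in $W^{2,2}_{\rm loc}\cap C(\overline\Sigma)$ \cite[Theorem 9.5]{GT}, we get $\omega\in\mathcal W$.

With this $w$, the equations for $(v,P)$ are linear. Their operator has index zero by Step 1. It is injective, since testing the homogeneous equations with $BZ$ gives $\int B\mu|EZ|^2=0$. This yields a strong solution. If $\mathcal L(Z,Q,z)=0$ at this solution, the axial equation gives $\int B\mathsf A\nd z\cdot\nd z=0$. So $z=0$, and then $(Z,Q)=0$.\qed

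\subsection{Comparison with a strong solution}

\begin{proposition}\label{comp} Let $\lambda\le\Lambda$. Let $(v,w)$ be an energy solution and $(\bar v,\bar w)$ a strong solution of $(S_{\delta,\lambda})$, with $\|\bar v\|_{1,\infty}+\|\bar w\|_{1,\infty}\le M$. Put $Z=v-\bar v$, $z=w-\bar w$ and
$$X=\int\mu|A-\bar A|^2,\qquad Y=\int\mu|EZ|^2,\qquad t=\|Z\|_\sigma+\|z\|_\sigma,$$
where $\mu=\mu(A)$ and bars refer to $(\bar v,\bar w)$. Then, with constants depending also on $M$ and $\Lambda$,
\begin{equation}\label{key}
c\,t^2\le c'\big(\|Z\|_{1,q}^2+\|z\|_{1,q}^2\big)\le X+Y\le C\sqrt\lambda\;t^2 .
\end{equation}
\end{proposition}
\pf{Proof} By (\ref{korn}), (\ref{holder}) and (\ref{bounds}), we have $\|z\|_{1,q}^2\le CX$ and $\|Z\|_{1,q}^2\le CY$. This gives the first two inequalities.

\step1 \emph{Relative energies.} Subtract (\ref{S1}) with $\varphi=\bar v$ from (\ref{E1}). Since $\int B(v\cdot\nabla\bar v)\cdot\bar v=0$,
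$$\int2B\mu Ev\cdot EZ+\lambda\int B(v\cdot\nabla\bar v)\cdot Z\le\int w^2Z_2 .$$
Similarly, subtract (\ref{S2}) with $\chi=\bar w$ from the identity in (\ref{E2}). Since $\int B\bar w\,v\cdot\nabla\bar w=0$,
$$\int B\mu\nd w\cdot\nd z+\lambda\int Bz\,v\cdot\nabla\bar w+\delta\lambda\int zwv_2=\int Gz .$$
Testing the equations of the strong solution with $BZ$ and $z$ gives the same two relations, as equalities, with $(v,w,\mu)$ replaced by $(\bar v,\bar w,\bar\mu)$. Therefore
\begin{align}
\int2B(\mu Ev-\bar\mu E\bar v)\cdot EZ&\le R_1:=-\lambda\int B(Z\cdot\nabla\bar v)\cdot Z+\int(w+\bar w)zZ_2,\label{R1}\\
\int B(\mu\nd w-\bar\mu\nd\bar w)\cdot\nd z&=R_2:=-\lambda\int Bz\,Z\cdot\nabla\bar w-\delta\lambda\int z(wZ_2+z\bar v_2).\label{R2}
\end{align}
By (\ref{bounds}), $w$ is bounded in $L^{\sigma/(\sigma-2)}$. Hence
$$|R_1|\le C(\lambda t^2+\|z\|_\sigma t)\le Ct^2,\qquad|R_2|\le C\lambda t^2 .$$

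\step2 \emph{The total dissipation.} Add $\delta\lambda$ times (\ref{R1}) to (\ref{R2}). The left-hand side becomes $\int B(\tau(A)-\tau(\bar A))\cdot(A-\bar A)$, and $\bar A$ is bounded. By (\ref{alg1}),
$$X\le C(\delta\lambda|R_1|+|R_2|)\le C\lambda t^2 .$$
In particular $\|z\|_\sigma\le C\sqrt\lambda\,t$, so that $|R_1|\le C\sqrt\lambda\,t^2$.

\step3 \emph{The secondary flow.} By (\ref{alg2}) and Young's inequality,
$$(\mu Ev-\bar\mu E\bar v)\cdot EZ=\mu|EZ|^2+(\mu-\bar\mu)E\bar v\cdot EZ\ge\tfrac12\mu|EZ|^2-C\mu|A-\bar A|^2 .$$
Thus (\ref{R1}) gives $Y\le C(X+|R_1|)\le C\sqrt\lambda\,t^2$.\qed

\pf{Proof of Theorem \ref{T2}} By Lemma \ref{fred} and the analytic implicit function theorem, each point of $[0,\bar\delta]\times\{0\}$ has a neighbourhood carrying a bounded analytic branch of zeros of $\mathcal F$. Finitely many of these neighbourhoods cover a rectangle $[0,\bar\delta]\times[0,\lambda_1]$. On this rectangle we thus have strong solutions with a common bound $M$.

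Take the constants in (\ref{key}) for this $M$ and $\Lambda=\lambda_1$, and choose $0<\lambda_0\le\lambda_1$ with $C\sqrt{\lambda_0}<c$. On $K$, inequality (\ref{key}) forces $t=0$. So every energy solution coincides with the strong one. In particular the local branches agree on $K$, which proves (i).

Statement (ii) follows by scaling when $\delta\Rey>0$. When $\delta\Rey=0$, we have $\lambda=0$, and $u=0$ by (\ref{E1u}). Then $u_3/B$ solves (\ref{scalar}), so $u_3=w_{\delta,0}$.\qed

\section{$\delta$-approximation}

\subsection{Small Dean numbers}

\pf{Proof of Theorem \ref{T3}} The map $(\delta,\lambda)\mapsto(v_{\delta,\lambda},w_{\delta,\lambda})\in W^{2,r}$ is analytic on the compact rectangle $K$. It is therefore bounded and Lipschitz, which gives the three upper bounds.

We claim that the component $v_2$ of $v=v_{\delta,\lambda}$ is not identically zero. We argue as in the characterization of unidirectional flows in \cite{GR,arada}. If $v_2=0$, then $\partial_1v_1=0$, and $v=0$ by the boundary condition. Taking $B\varphi=(-\partial_2\psi,\partial_1\psi)$ with $\psi\in C_c^\infty(\Sigma)$ in (\ref{S1}) gives $\partial_1(w^2/B)=0$, so that $w=0$. This contradicts (\ref{S2}), since $G\ne0$.

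By continuity and compactness, $\|v_2\|_1\ge c$ on $K$, that is, $\|u_2\|_1\ge c\,\delta\Rey$. Finally $\nabla\cdot(Bu)=0$ and $\nabla\cdot u^D=0$, so the trace of $D(u-u^D)$ equals $-\delta u_2/B$. This gives the last inequality.\qed

\begin{remark}\label{rem}\rm Consider the Dean-like system of \cite{arada} with Dean's forcing term $\delta\Rey\,w_3^2\boldsymbol a_2$. After scaling it differs from $(S_{0,\lambda})$ in two ways: $G$ is replaced by $G/B$, and the term $\delta\lambda|Dv|^2$ is kept in the viscosity. Regard the axial force and the coefficient of $|Dv|^2$ as further parameters of $\mathcal F$. Both are perturbed by $O(\delta)$. For small $\delta$ and $\lambda$, the implicit function theorem gives a strong solution of that system at $W^{2,r}$ distance at most $C\delta$ from $(v_{0,\lambda},w_{0,\lambda})$. The upper bounds of Theorem \ref{T3} therefore hold with this solution in place of $\bu^D$.
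\end{remark}

\subsection{Arbitrary Dean numbers}

\pf{Proof of Theorem \ref{T4}} An index $n$ refers to the parameters $(\delta_n,\lambda_n)$. When passing to the limit in (\ref{S1}) we use the test functions $\varphi/B_n$, where $\nabla\cdot\varphi=0$.

\step1 \emph{Proof of} (i). By (\ref{bounds}) we may assume that $v_n\to v$ weakly in $W^{1,q}_0$ and strongly in $L^\sigma$, and that $w_n\to w$ weakly in $W^{1,p}_0$ and strongly in every $L^s$, $s<\infty$. We may also assume that $\mu_n\nabla_{\!\delta_n}w_n\rightharpoonup g$ in $L^{p'}$. Since $\delta_n\lambda_n\to0$, we have $A_n\rightharpoonup A=(0,\frac1{\sqrt2}\nabla w)$ in $L^p$.

In the limit $\nabla\cdot v=0$ and $\nabla\cdot(\lambda_*wv-g)=G$. Lemma \ref{chain} gives $\int g\cdot\nabla w=\int Gw$. Hence, by (\ref{E2}),
\begin{align*}
\int B_n(\tau(A_n)-\tau(A))\cdot(A_n-A)\le{}&\int Gw_n-\int B_n\mu_n\nabla_{\!\delta_n}w_n\cdot\nabla w\\
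&-\int B_n\tau(A)\cdot(A_n-A)\longrightarrow0 .
\end{align*}
By (\ref{mono}), and H\"older's inequality if $p<2$, we get $A_n\to A$ in $L^p$. Thus $w_n\to w$ in $W^{1,p}$ and $g=\mu\nabla w$ with $\mu=\mu(A)$. This is (\ref{S2}) for Dean's system.

Moreover $\sqrt{\mu_n}\to\sqrt\mu$ in $L^{q'}$. The sequence $\sqrt{\mu_n}E_nv_n$ is bounded in $L^2$, so it converges weakly in $L^2$ to $\sqrt\mu\,(Dv,0)$. It follows that $\mu_nE_nv_n\rightharpoonup\mu\,(Dv,0)$ in $L^1$, which gives (\ref{S1}). Weak lower semicontinuity gives $\mu|Dv|^2\in L^1$ and (\ref{E1}).

\step2 \emph{Proof of} (ii). At $(v_*,w_*)$ the operator $\mathcal L$ is injective by assumption, hence an isomorphism by Lemma \ref{fred}. The implicit function theorem gives a branch of strong solutions with the stated estimate.

Suppose that local uniqueness fails. Then there are $(\delta_n,\lambda_n)\to(0,\lambda_*)$ and energy solutions $(v_n,w_n)$ which tend to $(v_*,w_*)$ in $L^2$ and differ from the points $(\bar v_n,\bar w_n)$ of the branch. By (\ref{bounds}) they converge in $L^\sigma$. In the notation of Proposition \ref{comp},
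$$0<t_n\to0,\qquad X_n+Y_n\le Ct_n^2 .$$
By (\ref{key}), a subsequence of $(Z_n,z_n)/t_n$ converges weakly in $W^{1,q}_0$ and strongly in $L^\sigma$. Its limit $(Z,z)$ satisfies $\|Z\|_\sigma+\|z\|_\sigma=1$ and $\nabla\cdot Z=0$.

By (\ref{holder}), $A_n-\bar A_n\to0$ in $L^q$. So $\min(\mu_n,1)^{1/2}$ converges in $L^{q'}$ to $\min(\mu_*,1)^{1/2}$, which is bounded away from zero. The bound on $X_n+Y_n$ then shows that $DZ$ and $\nabla z$ lie in $L^2$. Korn's inequality, applied to the extension by zero, gives $(Z,z)\in H^1_0$.

Let $F_n$ stand for $E_nv_n$ or $\nabla_{\!\delta_n}w_n$, and $\bar F_n$ for the same quantity on the branch. Write
$$\mu_nF_n-\bar\mu_n\bar F_n=\bar\mu_n(F_n-\bar F_n)+\big[\mu'(\bar A_n)\cdot(A_n-\bar A_n)\big]\bar F_n+\mathcal R_n .$$
By (\ref{alg2}) and (\ref{alg3}),
$$|\mathcal R_n|\le C\mu_n|A_n-\bar A_n|\,\big(|F_n-\bar F_n|+|A_n-\bar A_n|\big),$$
so that $\|\mathcal R_n\|_1\le C(X_n+Y_n)\le Ct_n^2$. The quantities $\bar\mu_n$, $\bar A_n$ and $\bar F_n$ converge uniformly, and $(A_n-\bar A_n)/t_n\rightharpoonup(0,\frac1{\sqrt2}\nabla z)$ in $L^q$.

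Now subtract the equations (\ref{S1})--(\ref{S2}) of the two solutions, divide by $t_n$ and let $n\to\infty$. The quadratic terms converge by the strong convergence in $L^\sigma$. We find that $(Z,z)\ne0$ solves (\ref{lin}), which contradicts nondegeneracy.

\step3 \emph{Proof of} (iii). Choose disjoint balls as in (ii) around the $k$ solutions. By (i), for $(\delta,\lambda)$ close to $(0,\lambda_*)$ every energy solution lies in one of them. By (ii), each ball contains exactly one.\qed

\end{document}
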